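# The hexagon with fermions: three-point functions in the $\mathfrak{psu}(1,1|2)$ sector as a Pfaffian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the planar tree-level three-point function of three arbitrary regular Bethe states in the $\mathfrak{psu}(1,1|2)$ sector of $\mathcal N=4$ super Yang-Mills theory. All three operators may contain scalars, light-cone derivatives and fermions. The result is a single Pfaffian of size $4N+6k$ with explicit entries, where $N$ and $2k$ are the total numbers of momentum-carrying and auxiliary roots. Its dependence on positions and polarizations is manifestly factorized. We first show, directly on the spin chain, that each junction of the three chains is a $\mathfrak{gl}(1|1)$ vertex model on a hexagon, whose partition function is a determinant. We then perform the sum over partitions of all three types of roots as one Gaussian integral.

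## 1 Introduction

At leading order, a structure constant of planar $\mathcal N=4$ super Yang-Mills theory (SYM) is the contraction of three Bethe states. Cutting the chains turns it into a sum over partitions of the Bethe roots [1]. The number of terms grows exponentially, and closed forms have been published only in special configurations.

In the $\mathfrak{su}(2)$ sector, the correlators of type I-I-II are determinants [2,3]. Those of type I-I-I, where all three operators are excited in the same $\mathfrak{su}(2)$, were written in [3] as sums of products of three determinants. Jiang, Komatsu, Kostov and Serban [4] turned them into a $3N$-fold integral by separation of variables, $N$ being the number of magnons. They left open the extension to other sectors, in particular $\mathfrak{sl}(2)$, and the manifest factorization of the polarizations.

Beyond $\mathfrak{su}(2)$, compact formulas for nested Bethe states are known when only one operator is excited, from the hexagon approach [5,6] and from separation of variables [7]. With three excited operators, there are determinants for the free fermions of the $\mathfrak{su}(1|1)$ sector [8] and for the abelian polarizations of spinning operators [9], as well as recursion relations for rank-one hexagons [9,10]. Examples involving $\mathfrak{psu}(1,1|2)$ states were evaluated one by one in [11]. We know of no closed formula for three general nested states.

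In this paper we obtain such a formula for the whole $\mathfrak{psu}(1,1|2)$ sector. Let the operator at the point $z_a$, $a\in\mathbb Z_3$, have $M_a$ momentum-carrying roots $\mathbf u_a$ and auxiliary roots $\mathbf y_a,\tilde{\mathbf y}_a$. The three-point function vanishes unless the total numbers of $y$'s and $\tilde y$'s are equal, say to $k$. In that case

$$
C_{123}\doteq\prod_{a}\left(\frac{z_{a+1}-z_{a-1}}{(z_{a+1}-z_a)(z_a-z_{a-1})}\right)^{M_a}\times\mathcal N\times\operatorname{Pf}\mathcal S .\tag{1.1}
$$

Here $\mathcal N$ is a product of linear factors and their inverses. The skew matrix $\mathcal S$ has size $4N+6k$, with $N=M_1+M_2+M_3$, and consists of Cauchy blocks and a block-diagonal part. Neither depends on the $z_a$, and both are given in section 4.3. Throughout, $\doteq$ means equality up to a constant phase. A function of sets means the product over their elements, with coincident pairs omitted.

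The formula needs $O((N+k)^3)$ operations once its entries are known. For $k=0$ it covers, depending on the grading, either the correlators of [4] or three collinear $\mathfrak{sl}(2)$ operators of any twist. Its main content is the case $k>0$, where the nested structure of all three states is resummed.

We do not assume the hexagon conjecture, but we borrow ideas from it. The splitting into two hexagons is that of [5], the use of nested periodicity follows [6], and fixing tree-level hexagons by their residues follows [9,10]. Our last step is related to Okada's identity, which writes a product of two determinants as a Pfaffian [12].

Section 2 defines the states and their contraction. Section 3 states three results on $\mathfrak{gl}(1|1)$ vertex models, and section 4 derives (1.1) from them. The proofs of the technical statements are in the appendices.

## 2 Bethe states of the $\mathfrak{psu}(1,1|2)$ spin chain

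The letters of the sector are $\mathcal D^nZ$, $\mathcal D^nX$, $\mathcal D^n\psi$ and $\mathcal D^n\bar\psi$ [13]. They are the derivatives of the field-strength multiplet with respect to a $(1|1)\times(1|1)$ supermatrix $\mathsf X$, which is one diagonal block of analytic superspace [14]. The propagator is $\operatorname{Ber}(\mathsf X-\mathsf X')^{-1}$, times a kinematical factor from the other block, which we drop.

### 2.1 Nested wave functions

We treat together the $\mathfrak{sl}(2)$ grading, $\eta=+1$, and the $\mathfrak{su}(2)$ grading, $\eta=-1$. Write $E=\mathbb C^{1|1}=\Lambda[\xi]$, where $1$ is the reference vector of the nested level and is taken to be even. If $P$ is the graded permutation for this choice, the physical one is $\eta P$. Set

$$
c=i\eta,\qquad f(u,v)=1+\frac c{u-v},\qquad R_{jk}=1+\frac{c\,P_{jk}}{u_j-u_k}.\tag{2.1}
$$

The monodromy matrix $T(u)=\prod_n(u-\theta_n-iJ_n)$ acts in the auxiliary space $E\oplus E$. We denote its blocks by $A,B,C,D$. On the vacuum, $C=0$, $A=Q^-(u)$ and $D=Q^+(u)$, where $Q^\pm(u)=\prod_n(u-\theta_n\pm i/2)$. On a single site, $B=-i\,\partial/\partial\mathsf X$.

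Attach a copy $E_j$ to each root $u_j$. We read $R_{jk}$ as changing the order $(k,j)$ into $(j,k)$. By the Yang-Baxter equation, any reordering $I'\to I$ then defines a product $R_{I\leftarrow I'}$. In particular, $R_{IJ}\equiv R_{(I,J)\leftarrow(J,I)}$ is a rectangular lattice.

A *form* is a collection of operators $G(I)$ on $\bigotimes_{j\in I}E_j$, one for each ordered set $I$. It depends on the labels only through the rapidities and obeys

$$
R_{I\leftarrow I'}\,G(I')=G(I)\,R_{I\leftarrow I'} .\tag{2.2}
$$

The RTT relation says that $\mathbb B(j_1,\dots,j_m)=B_{j_m}\cdots B_{j_1}|0\rangle$ is a form with values in the spin chain.

For each root $u$ define

$$
p_u=u+\tfrac c2,\qquad q_u=u-\tfrac c2,\qquad r_u(y)=\frac{y-q_u}{y-p_u},\qquad r_I=\prod_{u\in I}r_u .\tag{2.3}
$$

The one-particle wave functions for the order $I$ are

$$
\varphi_j(y)=(r_j(y)-1)\prod_{l\text{ before }j}r_l(y),\qquad
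\bar\varphi_j(y)=(r_j(y)-1)\prod_{l\text{ after }j}r_l(y).\tag{2.4}
$$

The nested vector is $\Phi_I=\prod_{y\in\mathbf y}\sum_j\varphi_j(y)\xi_j$. The covector $\bar\Phi_I$ is built in the same way from $\bar\varphi_j(\tilde y)$, $\tilde y\in\tilde{\mathbf y}$.

Let $\Gamma(\varrho)$ be the action on the exterior algebra of a linear map $\varrho$ of the generators. Then $R_{jk}=f(u_j,u_k)\Gamma(\varrho_{jk})$, with $\varrho_{jk}=(u_j-u_k+cP)/(u_j-u_k+c)$. A two-component check on (2.4) gives

$$
R_{jk}\Phi_{(..k,j..)}=f(u_j,u_k)\,\Phi_{(..j,k..)},\qquad
\bar\Phi_{(..j,k..)}R_{jk}=f(u_j,u_k)\,\bar\Phi_{(..k,j..)} .\tag{2.5}
$$

Hence $\langle G\rangle\equiv\bar\Phi_I\,G(I)\,\Phi_I$ does not depend on the order. These numbers determine $G$, because the vectors $\varphi(y)$ span the one-particle space.

The Bethe state is $\Psi=\langle\mathbb B(\mathbf u)\rangle$, and the Bethe equations are

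$$
r_{\mathbf u}(y)=1\quad(y\in\mathbf y\cup\tilde{\mathbf y}),\qquad
\frac{Q^-(u)}{Q^+(u)}=\frac{f(u,\mathbf u\setminus u)}{f(\mathbf u\setminus u,u)}\,r_u(\mathbf y)\,r_u(\tilde{\mathbf y}).\tag{2.6}
$$

This is the nested Bethe ansatz [13,15], with the nesting started from the middle node as in [6,16].

### 2.2 Cutting the chain

For an ordered partition of the roots we write

$$
\langle G_1\otimes\dots\otimes G_n\rangle_{I_1|\dots|I_n}=\bar\Phi_{(I_n,\dots,I_1)}\,G_1(I_1)\cdots G_n(I_n)\,\Phi_{(I_1,\dots,I_n)} .\tag{2.7}
$$

In this expression, both wave functions of a root in $I_m$ acquire the factor $r_{I_1}\cdots r_{I_{m-1}}$. Forms have the associative product

$$
(G*G')(I)=\sum_{I=I_1\sqcup I_2}R_{I\leftarrow(I_2,I_1)}\,G(I_1)G'(I_2)\,R_{(I_1,I_2)\leftarrow I}.\tag{2.8}
$$

By (2.5), this is equivalent to $\langle G*G'\rangle=\sum f(I_1,I_2)\langle G\otimes G'\rangle_{I_1|I_2}$.

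Let $G[s]$ denote $s(I)G(I)$. For a chain cut into a left part (primed) and a right part (double-primed), appendix A shows that

$$
\mathbb B=\mathbb B'[Q''^{+}]*\mathbb B''[Q'^{-}].\tag{2.9}
$$

The Bethe equations allow us to move any subset $I$ from the end of the chain to its beginning. When $r_{\mathbf u}(y)=1$, the one-particle wave functions for $I|\bar I$ are $r_I(y)$ times those for $\bar I|I$. The second equation in (2.6) then gives

$$
Q^-(I)f(\bar I,I)\,\langle G'\otimes G\rangle_{\bar I|I}=Q^+(I)f(I,\bar I)\,\langle G\otimes G'\rangle_{I|\bar I}.\tag{2.10}
$$

### 2.3 The three-point vertex

We place the operators at $\mathsf X_a=z_a\mathbb 1$. General positions and polarizations follow from $\mathfrak{sl}(2)\oplus\mathfrak{su}(2)$ covariance.

The bridge $a$ joins chain $a$ to chain $a+1$ and carries arbitrary inhomogeneities, encoded in $Q_a^\pm$. Chain $a$ starts at the *back* junction, runs along bridge $a-1$ to the *front* junction, and returns along bridge $a$. We define $C_{123}$ as the planar Wick contraction of $\Psi_1,\Psi_2,\Psi_3$.

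Set $w_a=1/(z_{a+1}-z_a)$. Since $\sum_aw_a^{-1}=0$, we have

$$
(w_a+w_{a-1})(w_a+w_{a+1})=w_a^2 .\tag{2.11}
$$

Consider one propagator of bridge $a$, with magnons $I$ from chain $a$ and $J$ from chain $a+1$, and let $n=|I|+|J|$. Differentiating $\operatorname{Ber}^{-1}$ gives, up to a fixed phase per magnon,

$$
w_a^{|I|}(-w_a)^{|J|}\,\Sigma(I,J),\qquad \Sigma=i^n\sum_{\pi\in S_n}\eta^{\,\mathrm{parity}(\pi)}P_\pi .\tag{2.12}
$$

## 3 The bridge and the junction as $\mathfrak{gl}(1|1)$ vertex models

### 3.1 Rectangle and hexagon

The two chains run along a bridge in opposite directions. Forms in two sets are therefore multiplied by

$$
\langle G\star G'\rangle=\sum f(I_1,I_2)f(J_2,J_1)\,\langle G(I_1,J_1)\otimes G'(I_2,J_2)\rangle_{I_1|I_2\,;\;J_2|J_1},\tag{3.1}
$$

with $G$ nearer to the front. We write $G[s,t]=s(I)t(J)G(I,J)$. The two rectangles $K(I,J)=R_{IJ}$ and $\tilde K(I,J)=R_{JI}$ are such forms.

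The hexagon $H(\beta_1,\beta_2,\beta_3)$ is made of three rectangles. The lines of $\beta_a$ cross first those of $\beta_{a-1}$ and then those of $\beta_{a+1}$. With an auxiliary copy $\hat\beta_3$ of the third set,

$$
H(\beta_1,\beta_2,\beta_3)=\operatorname{str}_{\hat\beta_3}\big(P_{\beta_3\hat\beta_3}\,R_{\beta_2\beta_3}R_{\beta_1\beta_2}R_{\hat\beta_3\beta_1}\big).\tag{3.2}
$$

It is a form in each set, by the Yang-Baxter equation. When it is expanded in permutations, every closed loop has weight $\operatorname{sdim}E=0$.

To evaluate it, we regard each $u$ as two points $p_u,q_u$, and each auxiliary root as one point. The $p_u$ and $y$ label rows, denoted generically by $p$. The $q_u$ and $\tilde y$ label columns, denoted by $q$. Each point $x$ of chain $a$ carries two labels in $\mathbb Z_3$:

| $x$ | $n_x$ | $\bar n_x$ |
|---|---|---|
| $p_u$ | $a-1$ | $a+1$ |
| $q_u$ | $a$ | $a$ |
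| $y,\ \tilde y$ | $a+1$ | $a-1$ |

Let $[m]=0,1,-1$ for $m\equiv0,1,2 \pmod 3$. For a set $S$ of roots with equally many rows and columns, define

$$
\tau(S)=\det_S\frac{[n_q-n_p]}{p-q},\qquad \bar\tau(S)=\det_S\frac{[\bar n_p-\bar n_q]}{p-q},\qquad \mathsf C(S)=\det_S\frac1{p-q}.\tag{3.3}
$$

The points $p_u$ and $q_u$ are listed first and in the same order.

### 3.2 Main results for the vertex models

The following three identities hold off shell. The first two are proved in appendix B and the third in appendix C.

**1. The bridge.** The contraction of the two subchains along bridge $a$ is

$$
\big(K[Q_a^+,-Q_a^-]\star\tilde K[-Q_a^-,Q_a^+]\big)[w_a,-w_a].\tag{3.4}
$$

Each magnon thus sits at one of the two ends of the bridge.

**2. The junction.** If the $w_a$ satisfy (2.11), then

$$
\sum_{\beta_a=\bar\gamma_a\sqcup\gamma_a}\prod_aw_{a-1}^{|\bar\gamma_a|}w_a^{|\gamma_a|}f(\bar\gamma_a,\gamma_a)\,\Big\langle\bigotimes_aK(\gamma_a,\bar\gamma_{a+1})\Big\rangle_{\bar\gamma|\gamma}=\prod_a(w_a+w_{a-1})^{|\beta_a|}\,\langle H(\beta)\rangle.\tag{3.5}
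$$

**3. The determinant.** The hexagon is Gaussian:

$$
H(\beta)=c^{|\beta|}\,\tau(\beta)\prod_af(\beta_a,\beta_a)f(\beta_a,\beta_{a+1})\;\Gamma(\varrho_\beta).\tag{3.6}
$$

For $y$ on chain $b$ and $\tilde y$ on chain $a$, and with $r_a\equiv r_{\beta_a}$, its one-particle element is

$$
\bar\varphi(\tilde y)\varrho_\beta\varphi(y)=c\,\frac{r_{b-1}(y)r_b(y)}{r_{a+1}(\tilde y)}\,\frac{\tau(\beta,y,\tilde y)}{\tau(\beta)}+c\,\frac{\delta_{b,a-1}\,r_b(y)-\delta_{b,a+1}\,r_a(\tilde y)}{\tilde y-y}.\tag{3.7}
$$

For the opposite orientation, $H(\beta_3,\beta_2,\beta_1)$, one exchanges the neighbours of each chain and replaces $\tau$ by $\bar\tau$.

## 4 Three-point functions as a Pfaffian

### 4.1 The two hexagons

Apply (2.9) and (3.4) to the three chains. The roots of chain $a$ split into four groups $\delta|\bar\gamma|\gamma|\delta'$. The middle two sit at the front junction and the outer two at the back. The weights per root are, in this order,

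$$
-w_{a-1}Q_{a-1}^+Q_a^+,\qquad w_{a-1}Q_{a-1}^-Q_a^+,\qquad w_aQ_{a-1}^-Q_a^+,\qquad -w_aQ_{a-1}^-Q_a^- .
$$

By (2.10) we may move $\delta'$ to the beginning, where its weight becomes $-w_aQ_{a-1}^+Q_a^+$.

Now set $\alpha_a=\bar\gamma\cup\gamma$ and $\bar\alpha_a=\delta'\cup\delta$. The sum within the $\alpha_a$ is (3.5). The sum within the $\bar\alpha_a$ is (3.5) with the opposite orientation. Therefore

$$
C_{123}\doteq\mathcal K\sum_{\mathbf u_a=\alpha_a\sqcup\bar\alpha_a}(-1)^{|\bar\alpha|}\prod_a\frac{Q^-_{a-1}(\alpha_a)}{Q^+_{a-1}(\alpha_a)}f(\bar\alpha_a,\alpha_a)\,\big\langle H(\bar\alpha_3,\bar\alpha_2,\bar\alpha_1)\otimes H(\alpha_1,\alpha_2,\alpha_3)\big\rangle_{\bar\alpha|\alpha},\tag{4.1}
$$

$$
\mathcal K=\prod_a(w_a+w_{a-1})^{M_a}\,Q^+_{a-1}(\mathbf u_a)\,Q_a^+(\mathbf u_a).\tag{4.2}
$$

All the dependence on the $z_a$ is now in $\mathcal K$, and it is the one displayed in (1.1).

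### 4.2 The auxiliary roots

By (3.6), the bracket in (4.1) is a scalar times a $k\times k$ determinant $\det\rho(y,\tilde y)$. It vanishes if the numbers of $y$'s and $\tilde y$'s differ. The entry $\rho$ is the back element plus $r_{\bar\alpha_b}(y)r_{\bar\alpha_a}(\tilde y)$ times the front element.

For roots on chain $a$, define

$$
e(y)=r_{\mathbf u_{a-1}}(y)\,r_{\mathbf u_a}(y),\qquad e(\tilde y)=\frac1{r_{\mathbf u_{a+1}}(\tilde y)} .\tag{4.3}
$$

Writing $\alpha$ and $\bar\alpha$ for the unions over the three chains, (3.7) gives

$$
\rho(y,\tilde y)=c\,\frac{r_{\bar\alpha_a}(\tilde y)\,r_{\bar\alpha_{a+1}}(\tilde y)}{r_{\bar\alpha_{b-1}}(y)}\left[e(y)e(\tilde y)\frac{\tau(\alpha,y,\tilde y)}{\tau(\alpha)}+\frac{r_{\bar\alpha}(y)}{r_{\bar\alpha}(\tilde y)}\frac{\bar\tau(\bar\alpha,y,\tilde y)}{\bar\tau(\bar\alpha)}\right]+v,\tag{4.4}
$$

$$
v=c\,\frac{\delta_{b,a+1}\,r_{\bar\alpha_b}(y)\big(1-r_{\mathbf u_a}(\tilde y)\big)+\delta_{b,a-1}\,r_{\bar\alpha_a}(\tilde y)\big(r_{\mathbf u_b}(y)-1\big)}{\tilde y-y}.\tag{4.5}
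$$

The auxiliary Bethe equations set $v=0$. The second term of (3.7) thus cancels between the two hexagons, and this is what makes the resummation possible.

The scalar factors from (3.6) and (4.1) combine as

$$
\prod_af(\bar\alpha_a,\alpha_a)f(\alpha_a,\alpha_a)f(\bar\alpha_a,\bar\alpha_a)f(\alpha_a,\alpha_{a+1})f(\bar\alpha_{a+1},\bar\alpha_a)=\mathcal F\,\frac{f(\bar\alpha,\bar\alpha)}{\Lambda_0(\bar\alpha)} ,
$$

as one sees by substituting $\alpha_a=\mathbf u_a\setminus\bar\alpha_a$. Here, for $u\in\mathbf u_a$,

$$
\mathcal F=\prod_af(\mathbf u_a,\mathbf u_a)f(\mathbf u_a,\mathbf u_{a+1}),\qquad
\Lambda_0(u)=f(\mathbf u_a\setminus u,u)\,f(\mathbf u_{a-1},u)\,f(u,\mathbf u_{a+1}).\tag{4.6}
$$

The prefactor of (4.4), multiplied over rows and columns, changes $\Lambda_0$ into $\Lambda$. We define

$$
\Lambda(u)=\Lambda_0(u)\,\frac{r_u(\mathbf y_{a+1})}{r_u(\tilde{\mathbf y}_a)\,r_u(\tilde{\mathbf y}_{a-1})},\qquad e(u)=-c\,\Lambda(u)\,\frac{Q^-_{a-1}(u)}{Q^+_{a-1}(u)} .\tag{4.7}
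$$

Next, expand the determinant of the bracket in (4.4) by Laplace's formula. This assigns each auxiliary root to the front or to the back. Let $S$ be the set of all front roots and $\bar S$ its complement, and let $S_y,\bar S_y$ be their auxiliary parts. By Sylvester's identity, the minors combine with $\tau(\alpha)\bar\tau(\bar\alpha)$ into $\tau(S)\bar\tau(\bar S)$.

By Cauchy's formula, $f(\bar\alpha,\bar\alpha)$ times the factors $r_{\bar\alpha}^{\pm1}$ of the back roots equals $c^{-|\bar\alpha|}\mathsf C(\bar S_y)/\mathsf C(\bar S)$. Hence

$$
C_{123}\doteq\frac{\mathcal K\mathcal F}{\prod_u\Lambda(u)}\sum_S\operatorname{sgn}(S)\,e(S)\,\tau(S)\,\mathsf C(\bar S_y)\,\frac{\bar\tau(\bar S)}{\mathsf C(\bar S)} ,\tag{4.8}
$$

where $\operatorname{sgn}(S)$ is the Laplace sign and $S$ contains equally many $y$'s and $\tilde y$'s.

### 4.3 The final result

The numerators in (3.3) are matrices of rank two. As a consequence, (4.8) is a Gaussian integral with two fermions per point and one more per auxiliary root.

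Let $\omega=e^{2\pi i/3}$. With products over all rows and all columns, set

$$
\sigma_p=\frac{\prod_{p'\ne p}(p-p')}{\prod_q(p-q)},\qquad \sigma_q=\frac{\prod_{q'\ne q}(q-q')}{\prod_p(q-p)},\qquad t_p=\omega^{\bar n_p},\qquad t_q=\omega^{-\bar n_q}.
$$

Introduce Grassmann variables $\zeta_p^{1,2}$, $\bar\zeta_q^{1,2}$, $\chi_y$, $\bar\chi_{\tilde y}$, which are $4N+6k$ in number, and the combinations

$$
\lambda_p=\frac{\sigma_p}{t_p}\big(\omega^{-n_p}\zeta^1_p-\omega^{n_p}\zeta^2_p\big),\qquad
\bar\lambda_q=-\frac{\sigma_q}{t_q}\big(\omega^{n_q}\bar\zeta^1_q+\omega^{-n_q}\bar\zeta^2_q\big).
$$

Define the quadratic form

$$
\begin{aligned}
\mathcal S={}&\sum_{p,q}\frac{\zeta_p^1\bar\zeta_q^1+\zeta_p^2\bar\zeta_q^2}{p-q}+\sum_{y,\tilde y}\frac{\chi_y\bar\chi_{\tilde y}}{y-\tilde y}\\
&+\sum_p\sigma_pt_p\,\zeta_p^1\zeta_p^2+\sum_q\sigma_qt_q\,\bar\zeta_q^2\bar\zeta_q^1\\
&+\sum_ue(u)\,\lambda_{p_u}\bar\lambda_{q_u}+\sum_ye(y)\,\lambda_y\chi_y+\sum_{\tilde y}e(\tilde y)\,\bar\chi_{\tilde y}\bar\lambda_{\tilde y}.
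\end{aligned}\tag{4.9}
$$

Let $\operatorname{Pf}\mathcal S=\int e^{\mathcal S}$ be the Pfaffian of its matrix. Appendix D evaluates (4.8) as

$$
\boxed{\;C_{123}\doteq\frac{\mathcal K\,\mathcal F}{3^{(N+k)/2}\;\prod_u\Lambda(u)\;\prod_p\sigma_p\prod_q\sigma_q}\;\operatorname{Pf}\mathcal S\;}\tag{4.10}
$$

This holds for arbitrary lengths and inhomogeneities and in both gradings. We assume that the roots are finite solutions of (2.6), that $Q_a^\pm$ do not vanish on them, and that the points $p,q$ are distinct.

The last assumption can be relaxed in an important case. A root $y$ often equals a root $\tilde y$ of the same operator. The corresponding numerators in (3.3) are zero, so (4.4) and (4.8) are regular there. Since (4.8) and (4.10) agree as rational functions of the roots, (4.10) holds as the limit $\tilde y\to y$.

The physical structure constant follows by taking zero-momentum states with $\theta_n=0$. One multiplies by $\sqrt{L_1L_2L_3}/N_c$ and divides by the norms, which are Gaudin determinants [17].

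### 4.4 Special cases

**Descendants.** The leading coefficient as $y\to\infty$ gives the action of a fermionic lowering operator, and (2.10) still holds for it. For such roots on chains 1 and 2, take the limit first on chain 1 and then on chain 2. The term (4.5) is then subleading in each limit, so (4.10) covers these descendants as well.

**Rank one.** For $k=0$ and $\eta=+1$ we obtain three $\mathfrak{sl}(2)$ operators with collinear derivatives. For $k=0$ and $\eta=-1$ we obtain the correlator of [4], with the vacuum factors $z_{ab}^{L_{ab}}$ removed. The powers of $z_{ab}$ in (1.1) are those required by the Ward identity quoted there.

**One magnon on each edge.** Let $g_a=c/(u_a-u_{a+1})$. Equation (3.6) gives the vacuum element $\prod_a(1+g_a)-g_1g_2g_3$. This equals $1+g_1+g_2+g_3$, which is what the left-hand side of (3.5) gives directly.

**One excited operator.** Both hexagons reduce to the identity. On shell, $\rho(y,\tilde y)$ vanishes for $y\neq\tilde y$, while $\rho(y,y)=-c\,r_{\bar\alpha}(y)\,r'_{\mathbf u}(y)$. The two sets of auxiliary roots must therefore coincide, their Gaudin norm factors out, and each back magnon is dressed by $r_u(\mathbf y)$. This is the structure found in [6].

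## 5 Conclusion and prospects

We have shown that the tree-level three-point function of three regular $\mathfrak{psu}(1,1|2)$ Bethe states is a single Pfaffian. Two facts are responsible. The relation (2.11) turns each junction into a free-fermion model. The auxiliary Bethe equations then remove the only terms that would prevent the two junctions from forming one Gaussian integral.

The result is limited to leading order and to derivatives along one light-cone direction, and we have not treated singular Bethe roots. It would be interesting to rewrite (4.10) through integrals of Q-functions, as was done in [7] for one excited scalar operator. It would also be useful to extract the semiclassical limit of nested states from it, and to learn how much of the structure survives at one loop.

## A The coproduct

We follow the argument of [18]. The RTT relation gives

$$
A_kB_j=R_{jk}B_jA_k-\frac{c}{u_j-u_k}B_kA_jP_{jk},\qquad
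D_kB_j=B_jD_kR_{kj}-\frac c{u_k-u_j}P_{jk}B_kD_j .
$$

Substitute $B=A'B''+B'D''$ in $\mathbb B(I)$ and move all $A'$ and $D''$ to the vacuum. This produces terms $\mathbb B'(I_1)\mathbb B''(I_2)$ with $|I_1|+|I_2|=|I|$.

By (2.2), any chosen root can be made to act first. Its rapidity is then absorbed by the vacuum of one of the subchains. Hence $I_1$ and $I_2$ are disjoint.

To find the coefficient of a given partition, take the order $I=(I_1,I_2)$. Operators acting later can only introduce rapidities from $I_2$. The first $|I_1|$ factors must therefore be $B'D''$ and the others $A'B''$, with no exchange of rapidities. The coefficient is $Q''^+(I_1)Q'^-(I_2)R_{I_1I_2}$, acting on the left. This is the corresponding term of (2.9).

## B The bridge and the junction

### B.1 Poles of forms

The forms considered here are rational in the rapidities. By (2.8) and (3.2), they have at most simple poles at coinciding rapidities.

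There is no pole when two roots of the same chain coincide. Indeed, make them adjacent and let $G\sim G_0/(u_j-u_k)$. The leading term of (2.2) then reads $-G_0P=G_0P$.

For roots of different chains, let $I=I'\cup u$ and $J=J'\cup v$. We say that a form *decouples* if

$$
\operatorname*{Res}_{u=v}\langle G(I,J)\rangle=c\,f(I',u)f(v,J')\,\langle P_{uv}\otimes G(I',J')\rangle_{I'|u\,;\;v|J'} .\tag{B.1}
$$

The rectangle $K$ decouples. In the orders $(I',u)$ and $(J',v)$ we have $R_{IJ}=R_{uJ'}R_{I'J'}R_{uv}R_{I'v}$. The Yang-Baxter equation gives

$$
\operatorname*{Res}_{u=v}R_{IJ}=c\,R_{I'u}\,P_{uv}\,R_{I'J'}\,R_{vJ'},\tag{B.2}
$$

which is (B.1) by (2.5).

The hexagon decouples for each pair $(\beta_a,\beta_{a+1})$. Take $a=1$ and insert (B.2) in (3.2). The factors $R_{I'u}$ and $R_{vJ'}$ act on external legs. The permutation joins the two internal legs of $u$ and $v$ into one strand, which crosses $\beta_3$ in $R_{\beta_3u}$ and crosses back in $R_{v\beta_3}$.

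These crossings form nested bigons with oppositely oriented sides. With $g=c/(u-u_l)$ for $l\in\beta_3$, and $t$ the transposition in one factor, each bigon equals

$$
(1+gP)^t(1-gP)^t=1-g^2\,(\operatorname{sdim}E)\,P^t=1 .
$$

Removing them leaves (B.1).

### B.2 The bridge

For a monic polynomial $Q$, let $\mathcal D_Q=K[Q^+,-Q^-]\star\tilde K[-Q^-,Q^+]$, where $Q^\pm(u)=Q(u\pm i/2)$.

This form has no pole at $u=v$. Only the terms with $u,v$ both in $K$ or both in $\tilde K$ are singular. Let $I_{1,2}$ and $J_{1,2}$ be the partitions of the remaining roots. By (B.1), both residues are multiples of

$$
Q^+(u)Q^-(u)\,f(I_1,u)f(u,I_2)f(J_2,v)f(v,J_1)\,f(I_1,I_2)f(J_2,J_1)\,\langle P_{uv}\otimes K\otimes\tilde K\rangle_{I_1|u|I_2\,;\;J_2|v|J_1}.
$$

The coefficients are $-c$ and $+c$, so they cancel. Thus $\mathcal D_Q$ is a polynomial in the rapidities.

**Degree zero.** As a rapidity tends to infinity, its line decouples and its two weights cancel. Hence $\mathcal D_1$ vanishes on non-empty sets, so it is the unit of $\star$. It follows that $\tilde K[-1,1]$ is the inverse of $K[1,-1]$, on both sides.

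**Degree one.** Now $\mathcal D_Q$ is bounded in each rapidity, hence constant. We compute it by sending the first root $u$ of $I$ to infinity.

The two weights of $u$ add up to $i$. The first-order terms of the $R$-matrices add one insertion $cP_{ul}$ for every other root $l$. For $l\in I_1\cup J_1$ the insertion occurs just before $K$, and for $l\in I_2\cup J_2$ just after $\tilde K$.

A sum of $P_{ul}$ over a set commutes with all permutations of that set, so both sums can be moved to the outside. This gives

$$
\mathcal D_Q=i\Big(1+\eta\sum_lP_{ul}\Big)\,\mathcal D_Q\big|_{u\text{ removed}} .
$$

The same recursion holds for a root of $J$, by the symmetry that exchanges the two ends of the bridge. It is the recursion satisfied by $\Sigma$ in (2.12), so $\mathcal D_Q=\Sigma$.

**General degree.** By (2.9), two consecutive segments of a bridge compose as $\mathcal D_{Q_1}[Q_2^+,Q_2^-]\star\mathcal D_{Q_2}[Q_1^-,Q_1^+]$. The two middle factors of this product are

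$$
\big(\tilde K[-1,1]\star K[1,-1]\big)[Q_1^-Q_2^+,\;Q_1^+Q_2^-]=1 .
$$

The product is therefore $\mathcal D_{Q_1Q_2}$. Induction on the length proves (3.4).

### B.3 The junction

We argue by induction on the number of roots. Both sides of (3.5) equal $1$ for empty sets. Regard them as forms, and as functions of one root $u\in\beta_a$.

As $u\to\infty$, each side tends to $w_a+w_{a-1}$ times its value without $u$. The only poles are at roots of the other two chains.

Consider the pole at $v\in\beta_{a+1}$. On the left, it comes from the terms with $u\in\gamma_a$ and $v\in\bar\gamma_{a+1}$. The factors $f$ in (B.1) combine with $f(\bar\gamma_a,u)f(v,\gamma_{a+1})$, so the left-hand side decouples with the extra factor $w_a^2$.

The right-hand side decouples with the extra factor $(w_a+w_{a-1})(w_{a+1}+w_a)$. The two factors agree by (2.11). The poles at $\beta_{a-1}$ are treated in the same way.

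By the induction hypothesis, the difference of the two sides has no poles and vanishes at infinity. It is therefore zero.

## C The hexagon as a determinant

Each rectangle is $f(\beta_b,\beta_{b+1})$ times the $\Gamma$ of a one-particle map. Closing the internal legs is a Gaussian Berezin integral, which gives

$$
H=\prod_bf(\beta_b,\beta_{b+1})\,\det(1-U)\,\Gamma(\varrho_\beta).
$$

Here $U$ is the one-particle map for a round trip through the three internal legs. The map $\varrho_\beta$ is found by solving the linear equations for the internal amplitudes.

We represent a covector $(x_j)$ on the lines $\beta_b$ by the function $\sum_jx_j\varphi_j(y)$. These are the rational functions with at most simple poles at the $p_u$, $u\in\beta_b$, that vanish at infinity. Let $h_b^{\rm in}$, $h_b$ and $h_b^{\rm out}$ be the covectors before, between and after the two rectangles.

By (2.5), the rectangle $(b,b+1)$ imposes

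$$
h^{\rm in}_{b+1}+r_{b+1}h_b=h_b^{\rm out}+r_bh_{b+1}.
$$

Put $g_b=h_b/r_b=\sum_{u\in\beta_b}x_u/(y-q_u)$. Then

$$
\frac{h^{\rm in}_{b+1}}{r_br_{b+1}}=g_{b+1}-g_b+\frac{h^{\rm out}_b}{r_br_{b+1}} .\tag{C.1}
$$

The left-hand side vanishes at $y=p_u$ for $u\in\beta_b$, and these conditions determine $g_b$.

For $h^{\rm out}=0$ the conditions read $g_b(p_u)=g_{b+1}(p_u)$. Their matrix is the block-cyclic matrix that defines $\tau(\beta)$. Hence $\det(1-U)=\tau(\beta)/\prod_b\tau(\beta_b)$. Cauchy's formula gives $\tau(\beta_b)=c^{-|\beta_b|}/f(\beta_b,\beta_b)$, which proves (3.6).

Now take the outgoing covector $\bar\varphi(\tilde y)$ on chain $a$. A telescoping sum gives

$$
h_a^{\rm out}(y)=c\,\frac{r_a(y)-r_a(\tilde y)}{\tilde y-y}.
$$

Define $\tilde g_{a+1}=g_{a+1}+c/\big((\tilde y-y)r_{a+1}(y)\big)$, and $\tilde g_b=g_b$ otherwise. The function $\tilde g_{a+1}$ has one additional pole, at $\tilde y$, with residue $x_*=-c/r_{a+1}(\tilde y)$. Equation (C.1) becomes

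$$
h_b^{\rm in}(y)=-r_{b-1}(y)r_b(y)\,\big(\tilde g_{b-1}-\tilde g_b\big)(y)+c\,\frac{\delta_{b,a-1}r_b(y)-\delta_{b,a+1}r_a(\tilde y)}{\tilde y-y}.\tag{C.2}
$$

The conditions are now $\tilde g_b(p_u)=\tilde g_{b+1}(p_u)$ for all $b$ and all $u\in\beta_b$.

The pole at $\tilde y$ enters these conditions as a column with label $n=a+1$. Evaluating $\tilde g_{b-1}-\tilde g_b$ at $y$ adds a row with label $n=b-2\equiv b+1$. Eliminating the $x_u$ gives

$$
(\tilde g_{b-1}-\tilde g_b)(y)=x_*\,\frac{\tau(\beta,y,\tilde y)}{\tau(\beta)} .
$$

Since $h_b^{\rm in}(y)=\bar\varphi(\tilde y)\varrho_\beta\varphi(y)$, equation (C.2) is (3.7).

## D The Gaussian integral

Call a set of points balanced if it has equally many rows and columns. For such a set, let $s_S(x)=\prod_{p\in S}(x-p)/\prod_{q\in S}(x-q)$. For disjoint balanced sets, Cauchy's formula gives

$$
\mathsf C(S\cup D)=\mathsf C(S)\,\mathsf C(D)\,\frac{\prod_{p\in D}s_S(p)}{\prod_{q\in D}s_S(q)} .\tag{D.1}
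$$

Let $\mathcal C$ be the Cauchy matrix on all the points, and $\mathcal C_y$ its auxiliary block. The inverse is

$$
(\mathcal C^{-1})_{qp}=-\frac1{\sigma_p\sigma_q\,(p-q)} .\tag{D.2}
$$

In particular, $(\det\mathcal C)^2=\pm\prod_p\sigma_p\prod_q\sigma_q$. For the Cauchy matrix on $\bar S$, one replaces $\sigma_p$ by $\sigma_p/s_S(p)$ and $\sigma_q$ by $\sigma_qs_S(q)$.

Treat the first line of (4.9) as the free action. Its integral is $(\det\mathcal C)^2\det\mathcal C_y$. The propagators are $\mathcal C^{-1}$ for each of the two colours of $\zeta$, and $\mathcal C_y^{-1}$ for $\chi$.

Now expand the other two lines. A term of the second line and a term of the third that share a point have zero product. A term of the expansion is therefore specified by a set $S$ of roots taken from the third line, and a set $D$ of points of $\bar S$ taken from the second.

The $\chi$ integral forces $S$ to be balanced. Together with the factor $\det\mathcal C_y$, it gives $\operatorname{sgn}(S)\,\mathsf C(\bar S_y)$ by Jacobi's identity.

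The $\zeta$ integral then forces $D$ to be balanced. Each point of $S$ carries one colour, and each point of $D$ carries both. Apply (D.1) to each colour. The dependence on $D$ factorizes, because the product of the two functions $s$ is $s_S$ for any assignment of colours.

The points of $S$ contribute $e(S)$ times the determinant of

$$
\langle\lambda_p\bar\lambda_q\rangle=\frac{\omega-\omega^{-1}}{t_pt_q}\,\frac{[n_q-n_p]}{p-q}.\tag{D.3}
$$

The sum over $D$ contributes

$$
\sum_D\mathsf C(D)^2\prod_{p\in D}\frac{t_p\,s_S(p)}{\sigma_p}\prod_{q\in D}\frac{t_q}{\sigma_q\,s_S(q)}=\frac1{\mathsf C(\bar S)}\,\det_{\bar S}\frac{1-t_pt_q}{p-q}.\tag{D.4}
$$

To check (D.4), write its right-hand side as $\det(1-\mathcal C_{\bar S}^{-1}\,t\,\mathcal C_{\bar S}\,t)$. Then use the Cauchy-Binet formula and (D.2).

Finally, $t_pt_q(1-t_pt_q)=(\omega-\omega^{-1})[\bar n_p-\bar n_q]$, and $\omega-\omega^{-1}=i\sqrt3$. Multiplying the three contributions gives

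$$
\int e^{\mathcal S}=(\det\mathcal C)^2\,\frac{(i\sqrt3)^{N+k}}{\prod_pt_p\prod_qt_q}\sum_S\operatorname{sgn}(S)\,e(S)\,\tau(S)\,\mathsf C(\bar S_y)\,\frac{\bar\tau(\bar S)}{\mathsf C(\bar S)} .
$$

Comparison with (4.8) proves (4.10).
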